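# Two-sided Morse relations for the resonant Q-curvature problem, and a conformal class without constant Q-curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study prescribed Q-curvature on closed four-manifolds whose Paneitz kernel is trivial and whose total Q-curvature is $8\pi^2m$. We strengthen the existence theorem of Ndiaye and Ould Ahmedou by a second, independent system of Morse inequalities, and by a criterion that needs no nondegeneracy. We then show that some hypothesis is unavoidable: every such manifold carries an open set of positive functions that cannot be prescribed. Finally, we construct a conformal class with trivial Paneitz kernel and total Q-curvature $8\pi^2$ that contains no metric of constant Q-curvature.

## 1. Results

Let $(M,g)$ be a closed connected four-manifold with distance $d$. Put
$$P=\Delta^2-\operatorname{div}(S\nabla\,\cdot),\qquad S=\tfrac23Rg-2\mathrm{Ric},\qquad Q=-\tfrac1{12}(\Delta R-R^2+3|\mathrm{Ric}|^2).$$
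A smooth function $K>0$ is the Q-curvature of $e^{2u}g$ if and only if
$$Pu+2Q=2Ke^{4u}.\tag{1}$$
Write $q=Q/8\pi^2$, $\kappa=\int q$ and $\mathsf P=P/64\pi^2$. We assume $\ker P=\mathbb R$. The problem is *resonant* when $\kappa=m$ is a positive integer.

Let $G$ be the mean-zero Green function of $\mathsf P$. Near the diagonal write $G=-8\log d+H$. With $\rho=Ke^{4u}/8\pi^2$ and $V=\log K-Gq$, equation (1) is the case $\sigma=\kappa$ of
$$\log\rho=V+G\rho+c,\qquad \int\rho=\sigma,\qquad c\in\mathbb R.\tag{2}$$
Solutions correspond to critical points of $J_\sigma(w)=\frac12\langle\mathsf Pw,w\rangle-\sigma\log\int e^{V+w}$ on mean-zero functions. Let $\bar m$ be the number of negative eigenvalues of $P$. For a solution, $i$ denotes its Morse index minus $\bar m$, and $n$ denotes its nullity.

For an unordered configuration $A=\{a_1,\dots,a_m\}$ of distinct points, set
$$\mathcal F(A)=\sum_i\big(V(a_i)+\tfrac12H(a_i,a_i)\big)+\sum_{i<j}G(a_i,a_j),\qquad W_i=V+H(\cdot,a_i)+\sum_{j\ne i}G(\cdot,a_j),$$
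$$L_i=\Delta W_i(a_i)-\tfrac29R(a_i),\qquad \mathcal L(A)=\sum_ie^{W_i(a_i)/2}L_i .$$
Note that $\nabla_{a_i}\mathcal F=\nabla W_i(a_i)$. Up to an additive constant and a positive factor, $\mathcal F$ and $\mathcal L$ are the quantities $\mathcal F_K$ and $l_K$ of [1], which defines $H$ by conformal normal distance. Condition (ND) says that $\mathcal F$ is Morse and $\mathcal L\neq0$ at its critical points.

Let $\mathcal B_j$ be the space of probability measures on $M$ supported on at most $j$ points. Over any field, put
$$\Pi_j(t)=\sum_l\dim\widetilde H_{l-1}(\mathcal B_j)\,t^l,\qquad \Pi_0=1.$$

### Previous results

The nonresonant problem is solvable by Chang–Yang [6] and Djadli–Malchiodi [8]. For $m=1$ there are criteria of Wei–Xu [20], Malchiodi–Struwe [18] and Li–Li–Liu [13].

The main theorem of [1] assumes (ND). It gives a solution when the critical points with $\mathcal L<0$ violate the mod 2 Morse inequalities associated with $\mathcal B_{m-1}$. Ndiaye [19] added topological criteria, sharp bubbling estimates and extensions to higher dimensions.

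The most recent result I know is that of Ahmedou–Ndiaye [2]. As described in its abstract, it gives the Morse relations and the degree at resonance. It also gives two criteria coming from the top homology classes of $\mathcal B_{m-1}$ and $\mathcal B_m$. The idea of using both top classes appears for surfaces in Ahmedou–Ben Ayed [3].

All these results at resonance are conditional on $K$. The obstructions I know of require conformal symmetries, as on the round sphere, or a nontrivial Paneitz kernel [10].

### New results

For a critical point $A$ of $\mathcal F$, consider the quadratic form $(-D^2\mathcal F(A))\oplus(-\mathcal L(A))$ on $\mathbb R^{4m+1}$. Let $i(A)$ be its index plus $m-1$, and let $n(A)$ be its nullity. Put
$$Z_\pm=\{A:\nabla\mathcal F(A)=0,\ \pm\mathcal L(A)\ge0\},\qquad \Pi_-=\Pi_{m-1},\qquad\Pi_+=\Pi_m .$$

**Theorem A.** *Let $\kappa=m$, and let $\mathcal S$ be the possibly empty set of solutions of (1). Fix a sign and a field.*

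*(a) If $t^l$ occurs in $\Pi_\pm$, then some $z\in\mathcal S\cup Z_\pm$ satisfies $i(z)\le l\le i(z)+n(z)$. No nondegeneracy is assumed.*

*(b) If $n=0$ on $\mathcal S\cup Z_\pm$, then this set is finite and*
$$\sum_{z\in\mathcal S\cup Z_\pm}t^{i(z)}=\Pi_\pm(t)+(1+t)N_\pm(t),$$
*where $N_\pm$ has nonnegative integer coefficients. In particular, (1) is solvable if $Z_\pm$ is nondegenerate and violates this relation on its own.*

Part (b) with the minus sign contains the main theorem of [1]. To my knowledge, the full plus relation and part (a) in all degrees are new.

The improvement is strict. On the round $S^4$, the sign of $\mathcal L$ at a critical point is that of $\Delta K$. Let $-K$ be Morse with critical points of indices $0,1,2,3,4,4$. After a diffeomorphism we may assume $\Delta K<0$ exactly at the indices $0,2,3$. Then $Z_-$ contributes $1+t^2+t^3=1+(1+t)t^2$, so the criteria of [1] give nothing. But $Z_+$ contributes $t^2+2t^5$, while $\Pi_+=t^5$. This violates the plus relation, so a solution exists.

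**Corollary.** *Let $m\ge2$ and assume (ND). If $\mathcal F$ has fewer than $\binom{b_2(M)}m$ critical points of index $2m$ with $\mathcal L>0$, then (1) is solvable. This binomial coefficient is always positive.*

Indeed, by [12] the reduced rational homology of the suspension of $\mathcal B_m$ is the $m$-th graded symmetric power of that of the suspension of $M$. It therefore contains $\Lambda^mH_2(M)$ in degree $3m$. Chern–Gauss–Bonnet gives $\chi(M)\ge2m$, so $b_2\ge2m-2\ge m$.

The next two theorems show that no unconditional theorem is possible.

**Theorem B.** *Let $\ker P=\mathbb R$ and $\kappa>0$. Every smooth positive function is the Q-curvature of a conformal metric if and only if $\kappa$ is not an integer. If $\kappa$ is an integer, (1) is unsolvable for a nonempty $C^2$-open set of positive $K$.*

**Theorem C.** *For all large $N$, the product of closed surfaces of genera $2$ and $N+1$ has a smooth metric with $\ker P=\mathbb R$ and $\int Q=8\pi^2$ whose conformal class contains no metric of constant Q-curvature.*

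Thus nonresonance cannot be removed from the uniformization theorem of [8]. I do not know whether such examples exist for $m\ge2$, or with $P\ge0$.

## 2. Preliminaries

**Green function.** In normal coordinates, both $\Delta^2\log r$ and $\operatorname{div}(S\nabla\log r)$ equal
$$r^{-2}\big(4\mathrm{Ric}(\partial_r,\partial_r)-\tfrac23R\big)+O(r^{-1})$$
for $r>0$. Hence, in the classical local parametrix of $\mathsf P$, the first nonsmooth correction to $-8\log d$ has order at least three. So $H\in C^{2,\alpha}$ near the diagonal for all $\alpha<1$, and $H(a,a)$ is smooth.

The parametrix depends continuously on the metric. Subtracting it and using the ellipticity of $\mathsf P_x+\mathsf P_y$ gives the following local statement.

**(S)** Let metrics converge smoothly. Let symmetric kernels satisfy $\mathsf P_kG_k(\cdot,y)=\delta_y+s_k(\cdot,y)$, with $s_k$ converging smoothly. If $G_k$ converges in distributions modulo constants, then, modulo constants, it converges smoothly off the diagonal and $H_k$ converges in $C^2_{\rm loc}$.

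**Normal coordinates.** Put $s=|x|+|y|$ and $\zeta(x,y)=\log(d(x,y)/|x-y|)$. Then
$$dv=\big(1-\tfrac16\mathrm{Ric}(x,x)+O(|x|^3)\big)dx,\qquad \zeta=-\frac{\mathrm{Rm}(x,y,y,x)}{6|x-y|^2}+O(s^3).\tag{3}$$
We have $d^2=a_{ij}(x,y)(x-y)^i(x-y)^j$ with smooth $a_{ij}=\delta_{ij}+O(s^2)$. So (3) may be differentiated along $x\cdot\partial_x+y\cdot\partial_y$. It also follows that $(\partial_x+\partial_y)\zeta=O(s)$ and $|\nabla\zeta|\le Cs^2/|x-y|$. Since $\zeta(x,0)=0$, we get $|\zeta|\le C|y|$.

**The bubble.** Let $U=6\pi^{-2}(1+|x|^2)^{-4}$ and $U_\delta=\delta^{-4}U(\cdot/\delta)$. Then $\int U=1$ and
$$-8\log|\cdot|*U_\delta=-4\log(\delta^2+|x|^2),\qquad\int|x|^2U=2,\qquad\iint\frac{|x\wedge y|^2}{|x-y|^2}U(x)U(y)=\frac12.\tag{4}$$
For the last integral, write $x=h+se$ and $y=h+te$ with $|e|=1$ and $h\perp e$. The Jacobian is $|s-t|^3$. So $h\in\mathbb R^3$ has density proportional to $(1+|h|^2)^{-11/2}$, whose second moment is $1/2$.

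Stereographic projection identifies $U\,dx$ with the normalized measure on $S^4$. With $\Lambda=-4\log(1+|x|^2)$,
$$-8\log|x-y|=G_S(x,y)+\Lambda(x)+\Lambda(y)+\text{const}.\tag{5}$$
Here $G_S$ kills constants and multiplies harmonics of degree $l\ge1$ by $24/(l(l+1)(l+2)(l+3))$.

**Pohozaev identities.** Integrating $\operatorname{div}(\rho X)$ for a solution of (2) gives
$$\int(\operatorname{div}X+XV)\rho+\tfrac12\iint(X_x+X_y)G\;\rho\rho=0.\tag{6}$$
If $\log\rho=W+c-8\int_B\log d(\cdot,y)\rho(y)$ on a small ball $B$ containing the support of $X$, then likewise
$$\int(\operatorname{div}X+XW)\rho=4\iint_{B\times B}(X_x+X_y)\log d\;\rho\rho.\tag{7}$$
Both kernels are bounded by $C\|X\|_{C^1}$.

**Separation.** Suppose the forces $\sum_{j\ne i}\nabla_{a_i}\log d(a_i,a_j)$, summed over nearby points, stay bounded along a sequence of configurations. Then no points collide. Otherwise, let $I$ be the set of all points converging to one collision point. Testing with the Euler field $x\cdot\partial_x$ at that point gives $\binom{|I|}2=o(1)$. In particular, the critical set of $\mathcal F$ is compact.

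**Cited results.**

**(L)** (Lin [14].) If $\Delta^2u=6e^{4u}$ on $\mathbb R^4$, $e^{4u}\in L^1$ and $u=o(|x|^2)$, then $u=\log\frac{2\lambda}{1+\lambda^2|x-x_0|^2}$ for some $\lambda$ and $x_0$.

**(M)** (Djadli–Malchiodi [8], Malchiodi [16].) For $j<\sigma<j+1$, the solution set of (2) is compact and high sublevels of $J_\sigma$ are contractible. Very low sublevels have the homotopy type of the join $\mathcal B_j*S^{\bar m-1}$, where $\mathcal B_0=S^{-1}=\emptyset$. Lucia's deformation lemma [15] replaces the Palais–Smale condition (see also [9]). Consequently, if all solutions are nondegenerate, then $\sum t^{i(\rho)}=\Pi_j(t)+(1+t)N(t)$, where $N$ has nonnegative coefficients.

Nondegeneracy holds for a dense set of $V$. This follows from compactness and the Sard–Smale theorem, applied to $\rho\mapsto\log\rho-G\rho$ modulo constants.

## 3. Local blow-up analysis

We need a local form of the known bubbling estimates [19]. The methods come from Brezis–Merle [4] and Chen–Lin [7].

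**Lemma 1.** *Let positive measures $\mu_k$ on $M$ converge weakly to $\mu$. Suppose that on an open set $\Omega$ they have $C^2$ densities with $\log\rho_k=V_k+G\mu_k+c_k$, where $V_k\to V$ in $C^2_{\rm loc}(\Omega)$. Then every atom of $\mu$ in $\Omega$ has mass one, and $\rho_k\asymp e^{c_k}$ locally uniformly away from the atoms.*

*If $a\in\Omega$ is an atom, then $c_k\to-\infty$. On a small ball $B$ about $a$ write*
$$\log\rho_k=W^k+c_k-8\int_B\log d(\cdot,y)\,d\mu_k(y),$$
*so that $W^k\to W=V+H(\cdot,a)+G(\mu-\delta_a)$ in $C^2$. Use normal coordinates at a maximum of $\rho_k$ in $B$, and define $\delta$ by $\rho_k(0)=U_\delta(0)$. Then*
$$\nabla W^k(0)=O(\delta),\qquad \mu_k(B)=1+\tfrac18\delta^2\big(\Delta W-\tfrac29R\big)(a)+o(\delta^2),\tag{8}$$
$$c_k+W^k(0)=\log(6\delta^4/\pi^2)+O(\delta),\qquad\log(\rho_k/U_\delta)=W^k-W^k(0)+O(\delta)\ \text{ on }B.\tag{9}$$

*Proof. Step 1: atoms.* Suppose $\mu_k(B_{2r}(x))\le1/8$. On $B_{3r/2}(x)$, the function $\log\rho_k$ is the sum of $\phi=8\int_{B_{2r}}\log(4r/d)\,d\mu_k\ge0$ and a function of bounded oscillation. Jensen's inequality bounds the mean of $e^{2\phi}$. This gives a scale-invariant $L^2$ bound on $\rho_k$, so $\phi$ is bounded on $B_r(x)$. Therefore
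$$\rho_k(x)\le Cr^{-4}\mu_k(B_{2r}(x)).\tag{10}$$
Hence there are finitely many atoms, and away from them $G\mu_k$ is bounded and $\rho_k\asymp e^{c_k}$.

At an atom of mass $s$, apply (6) to the Euler field cut off at radius $r$. Letting $k\to\infty$ and then $r\to0$ gives $4s=4s^2$. So $s=1$. Since $d^{-8}$ is not integrable, Fatou's lemma gives $c_k\to-\infty$.

*Step 2: proof of (8).* The functions $\hat\rho_k(z)=\delta^4\rho_k(\delta z)$ are bounded, and the integral equation bounds $\nabla\log\hat\rho_k$. By (L), $\hat\rho_k\to U$ locally. Both $U$ and the atom have mass one. So $\mu_k(B\setminus B_{C_1\delta})$ is small for large $C_1$ and $k$, and by (10) so is $|x|^4\rho_k$ in this region.

Differentiating the integral equation now gives $x\cdot\nabla\log\rho_k\le-15/2$ for $C_2\delta\le|x|\le r_1$, with suitable fixed $C_2$ and $r_1$. Thus
$$\hat\rho_k\le C(1+|z|)^{-15/2},\qquad e^{c_k}=O(\delta^{7/2}).$$
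In particular, moments of order at most three converge to those of $U$.

Apply (7) to coordinate fields with a fixed cutoff. This gives $\nabla W^k(0)=O(\delta)$. Next apply it to the cut-off Euler field. With $s=\mu_k(B)$, formulas (3) and (4) give
$$4s-\tfrac16R\delta^2+\tfrac12\delta^2\Delta W=4s^2-\tfrac1{18}R\delta^2+o(\delta^2).$$
This proves (8).

*Step 3: proof of (9).* Put
$$\phi_k=\log(\rho_k/U_\delta)-W^k+W^k(0),\qquad\gamma_k=c_k+W^k(0)-\log(6\delta^4/\pi^2).$$
In the variable $z=x/\delta$ write $\mu_k|_B-U_\delta\,dx=f_k\,dz$. Then $\int f_k=O(\delta^2)$. By (4) and the bounds on $\zeta$,
$$\phi_k(z)=\gamma_k-8\int\log\frac{|z-y|}{\sqrt{1+|z|^2}}\,f_k(y)\,dy+O(\delta).\tag{11}$$
The error is $O(\delta)$ also in $C^1_{\rm loc}$. Dominated convergence and $\phi_k(0)=0$ give $t_k:=\|\phi_k\|_\infty+|\gamma_k|\to0$. Extending $\phi_k$ by zero, we obtain
$$f_k=U\phi_k+O\big((t_k^2+\delta)(1+|z|)^{-7}\big).$$

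Suppose $t_k/\delta\to\infty$. A subsequence of $\phi_k/t_k$ converges in $C^1_{\rm loc}$ to a bounded $\phi$ with $\int U\phi=0$ and $\phi=\text{const}-8\log|\cdot|*(U\phi)$. By (5), $\phi$ is a first spherical harmonic. Since $\phi(0)=0$ and $\nabla\phi(0)=0$, it vanishes. Then (11) gives $t_k=o(t_k)$, a contradiction. ∎

## 4. Proof of Theorem A

We use the free energy of mean field theory [5],
$$E(\rho)=\int\rho(\log\rho-1-V)-\tfrac12\int\rho\,G\rho .$$
Its critical points at mass $\sigma$ are the solutions of (2). At a solution, its index and nullity are $i$ and $n$. To see this, consider
$$\langle\mathsf P\phi,\phi\rangle-2\int\rho\phi\psi+\int\rho\psi^2\qquad\text{on }\int\phi=\int\rho\psi=0 .$$
Completing the square in $\psi$ gives the sum of $J_\sigma''$ and a positive form. Completing it in $\phi$ gives $\mathsf P\oplus E''$.

Let $V_k\to V$ smoothly, $A_k\to A$ and $\delta\to0$. Assume $\nabla\mathcal F_k(A_k)=O(\delta)$ and $\sigma_k=m+O(\delta^2)$. For $\xi=(b,s)$ in a fixed ball of $\mathbb R^{4m}\times\mathbb R$, set
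$$a=\exp_{A_k}(\delta b),\qquad c=\log(6\delta^4/\pi^2)+2s,\qquad\delta_i^2=\delta^2e^{s+W_i(a_i)/2},$$
where $W_i$ is formed with $V_k$ and $a$. Let $\omega_i$ be the density of the image of $U_{\delta_i}dx$ under $\exp_{a_i}$, radially cut off at a small fixed radius and normalized to mass one. Put
$$\omega=\sum\omega_i,\qquad\rho_\xi=e^{V_k+G\omega+c'},$$
with $c'$ chosen to give mass $\sigma_k$. The symbol $\tilde O$ allows a loss of powers of $|\log\delta|$.

**Lemma 2.** *For large $k$ there is a smooth function $\Phi(\xi)$ such that, in $C^2$ and up to a constant,*
$$\delta^{-2}\Phi=-\delta^{-1}\nabla\mathcal F_k(A_k)b-\tfrac12D^2\mathcal F(A)(b,b)-\tfrac14e^s\mathcal L(A)+2\delta^{-2}(\sigma_k-m)s+o(1).\tag{12}$$
*Each critical point of $\Phi$ determines a solution of (2) with $i=m-1+\operatorname{ind}D^2\Phi$ and with the same nullity as $D^2\Phi$. Every solution of the form $\rho_{\xi'}(1+\tilde O(\delta))$, with $\xi'$ in a smaller ball, arises from a critical point $\xi=\xi'+o(1)$.*

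*Proof. Energy.* Near $a_i$, formulas (3) and (4) give
$$V_k+G\omega=W_i-4\log(\delta_i^2+|x|^2)+O(\delta^2+|x|^2).$$
Since $\nabla W_i(a_i)=O(\delta)$, we get $c'=c+O(\delta^2)$ and $\omega/\rho_\xi=1+O(\delta^2+d(\cdot,a)^2)$. So $\omega/\rho_\xi-1$ is $\tilde O(\delta^2)$ in $L^2(\rho_\xi)$.

By Cauchy–Schwarz, $\psi\mapsto G(\rho_\xi\psi)$ has norm $\tilde O(1)$ from $L^2(\rho_\xi)$ to $C^0$. Therefore
$$E'(\rho_\xi)=c'+G(\omega-\rho_\xi)=c'+\tilde O(\delta^2)\quad\text{in }C^0.\tag{13}$$
Expand $E(\omega)$ about $\rho_\xi$, using $0\le t\log t-t+1\le(t-1)^2$. This gives
$$E(\rho_\xi)=E(\omega)+(\sigma_k-m)c+\tilde O(\delta^4).$$
By (3) and (4), up to constants and $O(\delta^{5/2})$,
$$\int\omega_i\log\omega_i=-4\log\delta_i+\tfrac1{12}R\delta_i^2,\qquad 4\iint\log d\;\omega_i\omega_i=4\log\delta_i-\tfrac1{36}R\delta_i^2 .$$
Taylor expansion of the remaining terms of $E(\omega)$ gives $-\mathcal F_k(a)-\frac14\sum\delta_i^2\Delta W_i(a_i)$. Hence
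$$E(\rho_\xi)=\text{const}-\mathcal F_k(a)-\tfrac14\delta^2e^s\mathcal L_k(A_k)+2(\sigma_k-m)s+O(\delta^{5/2}).\tag{14}$$

*Hessian.* In the direction $\rho_\xi\psi$, the Hessian is $\int\rho_\xi\psi^2-\int\rho_\xi\psi\,G(\rho_\xi\psi)$. Multiply by $\sqrt{\rho_\xi}$ and rescale by $\delta_i$ near each $a_i$. After extension by zero, the integral kernel is within $\tilde O(\delta)$, in Hilbert–Schmidt norm, of the following kernel on $m$ copies of $\mathbb R^4$:
$$\sqrt{U(x)}\,\big(-8\cdot\mathbf 1_{i=j}\log|x-y|+\gamma_{ij}\big)\sqrt{U(y)},\qquad\gamma_{ij}=\tilde O(1)\text{ constants}.$$
On the $i$-th sphere let $s_i$ be the mean of $\psi$. Let $t_i$ be the coefficient of the radial first harmonic $Y_0$, and $\psi_i^\perp$ the part of degree at least two. By (5) the model form is
$$\sum_i\Big(\langle(1-G_S)\psi_i^\perp,\psi_i^\perp\rangle-2s_i\langle\Lambda,\psi_i^\perp\rangle-2\gamma s_it_i\Big)+\mathbf B\big((s_i),(s_i)\big),$$
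restricted to $\sum s_i=0$. Here $\mathbf B=\tilde O(1)$. Also $\gamma=\langle\Lambda,Y_0\rangle\ne0$, because both functions are strictly monotone in $|x|$.

The kernel is spanned by the $4m$ nonradial first harmonics and the direction $t_1=\dots=t_m$. On its orthogonal complement, complete the square in $\psi^\perp$. What remains is a matrix $\begin{pmatrix}\tilde O(1)&-\gamma I\\-\gamma I&0\end{pmatrix}$ on $\mathbb R^{m-1}\oplus\mathbb R^{m-1}$. It has index $m-1$ and inverse $\tilde O(1)$.

The functions $\partial_\xi\omega/\rho_\xi$ are within $\tilde O(\delta)$ of a uniformly independent basis of the model kernel. By (5), so are the functions $\partial_\xi\log\rho_\xi=G\partial_\xi\omega+\partial_\xi c'$. Thus the true Hessian on
$$\mathcal N_\xi=\Big\{\psi:\int\psi\rho_\xi=0,\ \int\psi\,\partial_\xi\rho_\xi=0\Big\}$$
has index $m-1$ and inverse $\tilde O(1)$ in $L^2(\rho_\xi)$. The $L^2\to C^0$ bound gives the same estimate in $C^0$.

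*Reduction.* By (13) and the contraction principle, $\psi\mapsto E(\rho_\xi(1+\psi))$ has a unique critical point $\psi_\xi\in\mathcal N_\xi$ with $\|\psi_\xi\|_\infty\le\delta^{1/2}$. It satisfies $\psi_\xi=\tilde O(\delta^2)$. Define
$$\Phi(\xi)=E(\rho_\xi(1+\psi_\xi))=E(\rho_\xi)+\tilde O(\delta^4).$$
We have $|\partial_\xi^j\omega|\le C_j\rho_\xi$. So all $\xi$-derivatives of $\log\rho_\xi$, of $\psi_\xi$ and of $\Phi$ are $\tilde O(1)$. Interpolating between these bounds and the error $O(\delta^{5/2})$ in (14) gives (12) in $C^2$.

By the inverse function theorem, with constants $\tilde O(1)$, the map $(\xi,\psi)\mapsto\rho_\xi(1+\psi)$ gives local coordinates on densities of mass $\sigma_k$. They cover all densities of the form $\rho_{\xi'}(1+\tilde O(\delta))$. At a critical point, $D^2\Phi$ is the Schur complement of the Hessian on $\mathcal N_\xi$. The remaining assertions follow. ∎

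*Proof of Theorem A.* Consider solutions of (2) with $\sigma_k\to m$ and $V_k\to V$. By Lemma 1, a subsequence either converges to an element of $\mathcal S$ or concentrates at $m$ points. In the second case, let $A_k$ consist of the maxima and define $\delta$ by $e^{c_k}=6\delta^4/\pi^2$. Then (8) and (9) give
$$\nabla\mathcal F_k(A_k)=O(\delta),\qquad\sigma_k-m=\tfrac18\delta^2(\mathcal L(A)+o(1)),\qquad\rho_k=\rho_{\xi=0}(1+\tilde O(\delta)).\tag{15}$$

(a) Let $\sigma_k\to m$ from the chosen side, and choose generic $V_k\to V$. By (M) there are solutions with $i=l$. If they converge, the limit satisfies $i\le l\le i+n$. Otherwise (15) gives $A\in Z_\pm$. Lemma 2 and the convergence of the Hessian in (12) then give $i(A)\le l\le i(A)+n(A)$.

(b) No critical point has $\mathcal L=0$, so $\mathcal S$ is compact by (15). Thus $\mathcal S$ and $Z_\pm$ are finite. Take $V_k=V$ and $\sigma=m\pm\delta^2$. Each element of $\mathcal S$ continues uniquely to this value of $\sigma$, with the same index.

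For $A\in Z_\pm$, apply Lemma 2 with $A_k=A$. The limit in (12) is
$$-\tfrac12D^2\mathcal F(A)(b,b)-\tfrac14e^s\mathcal L(A)\pm2s .$$
It has exactly one critical point, which is nondegenerate. This gives a nondegenerate solution with $i=i(A)$.

There are no other solutions for small $\delta$. Indeed, by (15) a concentrating sequence has a limit $A\in Z_\pm$, and satisfies $e^{c_k}\asymp\delta^4$ and $d(A_k,A)=O(\delta)$. It therefore corresponds to bounded $\xi$, and Lemma 2 identifies it with the solution just found. Now apply (M). ∎

## 5. Proof of Theorem B

If $\kappa$ is not an integer, existence is known [6, 8]. It also follows from (M), since $\Pi_j\ne0$ mod 2. So let $\kappa=m$.

We construct a potential with one sharp peak and with $\mathcal L>0$ at all other equilibria. A related configuration is used for scalar curvature by Malchiodi–Mayer [17]. Here clusters of bubbles make a negative contribution to $\mathcal L$, which we overcome with steep walls.

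**Lemma 3.** *Let $p\in M$. There is $V\in C^\infty(M\setminus\{p\})$, equal near $p$ to $\text{const}-T\log d(p,\cdot)$ with $T\ge4$, such that $\mathcal L>0$ at every critical configuration of $\mathcal F$ in $M\setminus\{p\}$.*

*Proof. A model.* Write $x=(x',x'')\in\mathbb R^j\times\mathbb R^{4-j}$ with $j\ge1$. Let $N>4m^2$ be even. Let $\psi$ be smooth and convex, equal to $t^N$ on $[0,2]$, and affine for large $t$. Put
$$Y=\tfrac12|x'|^2-\tfrac18|x''|^2+\psi(|x'|).$$
Consider an equilibrium of $n\le m$ distinct points:
$$\nabla Y(x_i)=8\sum_{l\ne i}\frac{x_i-x_l}{|x_i-x_l|^2}.$$
We claim that, for $N$ large,
$$\sum_iw_i\Big(\Delta Y(x_i)-16\sum_{l\ne i}|x_i-x_l|^{-2}\Big)>0,\qquad w_i=e^{Y(x_i)/2}\prod_{l\ne i}|x_i-x_l|^{-4}.\tag{16}$$
If $n=1$, then $x_1=0$ and $\Delta Y(0)\ge1/4$.

Let $n\ge2$. Testing the equations with $x_i''$ gives $x_i''=0$. Testing with $x_i$ gives
$$\sum_i\big(|x_i|^2+|x_i|\psi'(|x_i|)\big)=4n(n-1).$$
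Hence $|x_i|<1$ and $\sum N|x_i|^N\ge1$. Moreover $Y(x_i)$ and $\nabla Y(x_i)$ are bounded independently of $N$. By separation, the mutual distances and the weights are bounded above and below independently of $N$. Since $\Delta|x'|^N\ge N(N-1)|x'|^N$ for $|x'|\le1$, the sum in (16) is at least $c(N-1)-C$. Fix $N$ making it positive.

*The manifold.* Take a Morse function whose only local maximum is $p$. By the Morse lemma, a diffeomorphism, and a reparametrization near the top value, we obtain a function $f$ on $M\setminus\{p\}$ with two properties:

- near $p$, $f=\text{const}-\log d(p,\cdot)$;
- near each critical point $z$, $f=\text{const}+\frac12|x'|^2-\frac18|x''|^2$ in normal coordinates, with $j\ge1$.

With fixed cutoffs $\chi_z$, set
$$V=Tf+\sum_z\chi_z\,\psi(\sqrt T|x'|).$$
Let $X=\phi\nabla f$, where $\phi>0$ off $p$ and $\phi=d(p,\cdot)^2$ near $p$. This field is smooth on $M$, so $\sum XV(a_i)=O(1)$ at critical configurations. If $r$ is the distance to the critical set of $f$, then $XV\ge cTr^2-C\sqrt T\,r$. Hence every $a_i$ lies within $CT^{-1/2}$ of a critical point.

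Rescale each cluster by $\sqrt T$ and let $T\to\infty$. By separation, a subsequence converges to a model equilibrium. The numbers $L_i/T$ converge to the brackets in (16). Within a cluster, the ratios of the weights $e^{W_i(a_i)/2}$ converge to those of the $w_i$. So for large $T$ every cluster contributes positively to $\mathcal L$. ∎

*Proof of Theorem B.* Put $V_\epsilon=V-\frac T2\chi\log(1+\epsilon^2/d(p,\cdot)^2)$, with $\chi$ a cutoff at $p$. This function is smooth on $M$. We claim that for small $\epsilon$, equation (2) with $\sigma=m$ is unsolvable for every potential within $\epsilon$ of $V_\epsilon$ in $C^2$. Since $K=e^{V+Gq}$, this proves the theorem.

Suppose instead that there are solutions $\mu_k=\rho_k\,dv$ with $\epsilon\to0$. Since $G\ge-C$ and $e^V\notin L^1$, we have $\delta:=e^{c_k/4}\to0$. Apply Lemma 1 on $M\setminus\{p\}$, and let $n$ be the number of atoms there.

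If $n=m$, the atoms form a critical configuration. Then (8), (9) and Lemma 3 give total mass greater than $m$, which is impossible. So $n<m$, and a small ball $B$ about $p$ has mass
$$\tau=m-n+O(\delta^2)\ge1-C\delta^2 .$$

On $B$ write $\log\rho_k=\Psi_k+c_k-8\int_B\log d\,d\mu_k$. The function $\Psi_k+\frac T2\log(\epsilon^2+|x|^2)$ is bounded in $C^2$. So $\Psi_k$ has a local maximum $x_k=O(\epsilon^2)$. Let $r=d(x_k,\cdot)$ and $X=r\nabla r$. On a small fixed ball,
$$X\Psi_k\le-c\,\frac{r^2}{\epsilon^2+r^2}.$$
For $r\le\epsilon/2$ this follows from concavity, and for $r\ge\epsilon/2$ by direct differentiation.

Apply (7) to $X$, cut off at a small fixed radius. The errors from (3) are $O(r^2)$ and are absorbed by $X\Psi_k$. The cutoff error is $O(\delta^4)$. We obtain
$$\int_Br^2\,d\mu_k\le C(1-\tau)_++C\delta^4\le C\delta^2 .$$
For $x\in B_\delta(x_k)$, Jensen's inequality gives
$$-8\int_B\log d(x,y)\,d\mu_k(y)\ge-4\tau\log(C\delta^2)\ge-8\log\delta-C .$$
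Hence $m\ge\mu_k(B_\delta(x_k))\ge c\inf_{B_\delta(x_k)}e^{\Psi_k}\to\infty$, a contradiction. ∎

## 6. Proof of Theorem C

Now $K=1$, so the peak must come from the metric. We create it by a rapid corrugation, in the spirit of Nash. The corrugation removes much Q-curvature and changes $P$ only slightly.

Let $\ker P=\mathbb R$ and $\beta=\kappa-1$. Call $(M,g,p)$ *good* if, for $m=1$ and the potential
$$V_*=-Gq+\beta G(\cdot,p),$$
we have $\mathcal L>0$ at every critical point of $\mathcal F$ in $M\setminus\{p\}$. Theorem C follows from the next two propositions.

**Proposition 4.** *There is an absolute constant $\beta_0$ with the following property. If $(M,g,p)$ is good and $\beta>\beta_0$, then $g$ can be modified near $p$ to a metric with $\ker P=\mathbb R$ and $\kappa=1$ that is not conformal to a metric of constant Q-curvature.*

*Proof.* Choose coordinates at $p$ with $dv=dx$ and $g_{ij}(0)=\delta_{ij}$. Magnify the metric and the coordinates by $1/\epsilon$. This leaves $G$ unchanged. Balls $B_r$ refer to the magnified coordinates.

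Fix a radial $\chi\in C_c^\infty(B_1)$, not identically zero. Put
$$f=\theta\ell\,\chi(x)\cos(x_1/\ell),\qquad\tilde g=\mathsf D\,g\,\mathsf D,\qquad\mathsf D=\operatorname{diag}(1,1,e^f,e^{-f}).$$
The two metrics have the same volume form.

The number $\theta$ will be a small absolute constant. Then $\ell$ is small, and finally $\epsilon$ is small in terms of $M$ and $\ell$, locally uniformly in $\ell$. In Steps 1–4, $C$ and $c$ are absolute unless stated otherwise, and $o(1)\to0$ as $\ell\to0$, independently of $M$.

Let $\Omega=B_{r_0/\epsilon}$, a fixed neighbourhood of $p$. Choose $r_0=r_0(M,\theta)$ so small that on $\Omega$
$$|x||\nabla Gq|\le1,\qquad|\nabla_x^i\nabla_y^j(G+8\log|x-y|)|\le\theta|x-y|^{-i-j}\quad(1\le i+j\le5).$$

*Step 1: the operator and the curvature.* For fixed $\ell$, the magnified $g$ converges smoothly to the Euclidean metric. It therefore suffices to compute in that case. The only large second derivative of $f$ is $f_{11}$. All other first and second derivatives are $O(\theta)$. One finds
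$$\widetilde{\mathrm{Ric}}=\operatorname{diag}(0,0,-f_{11},f_{11})+O(\theta),\qquad\tilde R=O(\theta),\qquad\nabla\tilde R=O(\theta/\ell),$$
$$\tilde\Delta=\partial_1^2+\partial_2^2+\partial_3e^{-2f}\partial_3+\partial_4e^{2f}\partial_4 .$$
We claim that
$$(\tilde{\mathsf P}-\mathsf P)u=\operatorname{div}F(u),\qquad|F(u)|\le C\theta\big(\ell|\nabla^3u|+|\nabla^2u|+|\nabla u|\big)\mathbf 1_{B_1}.\tag{17}$$
For $\tilde\Delta^2-\Delta^2$ this follows from the formula for $\tilde\Delta$. The large entries of $\tilde S$ are handled by
$$\int f_{11}u_3\phi_3=\int\big((f_1u_3)_3\,\phi_1-f_1u_{13}\,\phi_3\big)$$
and the same identity with index $4$.

Write $\tilde q=q-\nu$. Since $\cos^2$ has mean $1/2$,
$$\ell^2\nu=\frac{\theta^2\chi^2}{32\pi^2}+O(\ell)+\operatorname{div}O(\ell),\tag{18}$$
with uniformly bounded errors supported in $B_1$. Thus $\tilde\beta:=\int\nu\asymp\theta^2\ell^{-2}$.

*Step 2: the Green function.* Let $t=3/2$ or $t=8$. By elliptic estimates, $G\operatorname{div}:L^t(B_1)\to W^{3,t}(B_6)$ has norm at most $C$. For small $\theta$ and any source $\eta$, the equation
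$$F'=-F(G\eta+G\operatorname{div}F')$$
is therefore a contraction on $L^t(B_1)$. Its solution gives $\tilde{\mathsf P}(G\eta+G\operatorname{div}F')=\mathsf PG\eta$. Hence $\ker\tilde P=\mathbb R$, and the symmetric kernel $D=\tilde G-G$ satisfies
$$D\eta=G\operatorname{div}F',\qquad\|F'\|_{L^t}\le2\|F(G\eta)\|_{L^t}.\tag{19}$$

First take $t=8$, and let $\eta$ be $\delta_y$ or one of its derivatives, with $|y|\ge2$. For $x,y\in\Omega$ we get
$$|D|+(1+|x|)|\nabla_xD|+|y||\nabla_yD|+|y|^2|\nabla_y^2D|\le C/|y|.\tag{20}$$
This holds on all of $M$ with a constant depending on $M$, if $|x|$ and $|y|$ are read as magnified distances to $p$.

Next take $t=3/2$. Let $|\eta|\le\ell^{-4}$, with support in an $\ell$-ball centred at $y\in B_5$. Then $|\nabla^jG\eta|\le C(\ell+|x-y|)^{-j}$ for $1\le j\le3$. So $|F(G\eta)|\le C|x-y|^{-2}$, and $D\eta$ is bounded in $W^{3,3/2}(B_6)\subset C^{1/3}$.

Magnify by a further factor $1/\ell$ around any pair of points of $B_4$. The last bound and symmetry show that $\nabla D\to0$ in distributions. Also $\tilde g$ tends smoothly to the flat metric. By (S), at this scale and modulo constants,
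$$\tilde H\to0\ \text{in }C^2_{\rm loc},\qquad D\to0\ \text{smoothly off the diagonal},\tag{21}$$
uniformly in the base points.

*Step 3: the potential.* Let $\tilde V=-\tilde G\tilde q$ and $\Gamma=-8\log|\cdot|*\chi^2/\int\chi^2$. Use (18), (19) with $t=8$, and $W^{3,8}\subset C^2$. The difference $e=\tilde V/\tilde\beta-\Gamma$ satisfies
$$\|\nabla e\|_{C^1(B_4)}+\sup_{\Omega\setminus B_2}|x||\nabla e|\le C\theta+o(1).$$
The function $\Gamma$ is radial and strictly superharmonic, and $x\cdot\nabla\Gamma\to-8$ at infinity. Hence $D^2\Gamma(0)<0$ and $x\cdot\nabla\Gamma\le-c\min(1,|x|^2)$.

Put $h(x)=\frac12\tilde H(x,x)$. By (21), $\nabla h=o(\ell^{-1})$ and $\nabla^2h=o(\tilde\beta)$ on $B_4$. Fix $\theta$ small. Then $\tilde V+h$ has a critical point $x_0$ near $0$, and its Hessian is at most $-c\tilde\beta$ on a fixed ball about $0$.

Define a vector field $X$ as follows. On $B_\ell(x_0)$ it is the Euler field of $\tilde g$-normal coordinates at $x_0$. On $\Omega\setminus B_{2\ell}(x_0)$ it is $x-x_0$. We interpolate between these, and cut $X$ off outside $\Omega$. At scale $\ell$ it converges smoothly to the Euclidean Euler field. Therefore
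$$X(\tilde V+h)\le-c\tilde\beta|x-x_0|^2\ \text{ on }B_4,\qquad X\tilde V\le-c\tilde\beta\ \text{ on }\Omega\setminus B_4.\tag{22}$$

*Step 4: a pointwise inequality.* Set
$$\Theta(x,y)=(\operatorname{div}X+X\tilde V)(x)+(\operatorname{div}X+X\tilde V)(y)+(X_x+X_y)\tilde G .$$
For $x,y\in B_4$ write
$$\Theta=X(\tilde V+h)(x)+X(\tilde V+h)(y)+\mathcal R,\qquad s=\frac{|x-x_0|+|y-x_0|}\ell .$$
We estimate $\mathcal R$ at scale $\ell$ in three ranges.

- For $s\le1$, (3) gives $\operatorname{div}X=4+o(1)s^2$ and $(X_x+X_y)\log\tilde d=1+o(1)s^2$. The function $\tilde H(x,y)-h(x)-h(y)$ is $o(1)$ in $C^2$, and by symmetry it vanishes with its gradient on the diagonal. So $\mathcal R=o(1)s^2$.
- For $s$ in any bounded interval, (21) gives $\mathcal R=o(1)$.
- For all $s$, (21) gives $|\mathcal R|\le C(1+s)$.

Together these show $|\mathcal R|\le o(1)s^2$ uniformly. Since $\tilde\beta\asymp\theta^2\ell^{-2}$, (22) gives $\Theta\le0$ on $B_4\times B_4$.

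If $x\in\Omega$ and $y\in\Omega\setminus B_4$, then $(X_x+X_y)\tilde G$ is bounded, by (20) and the smallness of $r_0$. So $\Theta\le-c\tilde\beta+C/\ell$. Thus there is an absolute $\ell_0$ such that, for $\ell\le\ell_0$ and small $\epsilon$,
$$\Theta\le0\ \text{ on }\Omega\times\Omega,\qquad\Theta\le-1\ \text{ on }\Omega\times(\Omega\setminus B_4).\tag{23}$$
By (20), $\Theta$ is also bounded above on $M\times M$, uniformly in $\epsilon$ and locally uniformly in $\ell$.

*Step 5: nonexistence.* As $\epsilon\to0$, $\tilde\beta$ converges to its Euclidean value $b(\ell)$, and $b(\ell)\to\infty$ as $\ell\to0$. Put $\beta_0=\max(1,b(\ell_0))$. If $\beta>\beta_0$, the intermediate value theorem gives $\ell(\epsilon)$ in a fixed interval $[\ell_1,\ell_0]$ with $\tilde\beta=\beta$. Then $\kappa(\tilde g)=1$.

Suppose constant Q-curvature metrics exist along a sequence $\epsilon\to0$. The constant is positive, so we obtain solutions $\mu_k$ of (2) for $\tilde g$, of mass one. In the original scale,
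$$\log\rho_k=(\tilde V+D\mu_k)+G\mu_k+c_k .$$
By (20), $\tilde V+D\mu_k\to V_*$ in $C^2_{\rm loc}(M\setminus\{p\})$. Since $G\ge-C$ and $e^{V_*}\asymp d(p,\cdot)^{-8\beta}$ is not integrable,
$$e^{-c_k}\mu_k(\Omega\setminus B_4)\to\infty .$$
In particular $c_k\to-\infty$.

An atom in $M\setminus\{p\}$ would carry all the mass. By (8) it would be a critical point, and goodness would force the mass to exceed one. So there is no such atom, and Lemma 1 gives $\mu_k(M\setminus\Omega)=O(e^{c_k})$. Now (6) and (23) yield
$$0=\iint\Theta\,d\mu_k\,d\mu_k\le-\mu_k(\Omega)\,\mu_k(\Omega\setminus B_4)+O(e^{c_k})<0,$$
a contradiction. ∎

**Proposition 5.** *For all large $N$, the product of surfaces of genera $2$ and $N+1$ carries a good $(g,p)$ with $\beta>\beta_0$.*

*Proof.* We make two eigenvalues of $P$ slightly negative, so that they dominate $\mathcal L$.

*Step 1: a double kernel.* Take a hyperbolic surface of genus two and a harmonic one-form $\alpha$ with period group $\mathbb Z$. Let $(\Sigma,g_\Sigma)$ be the associated $N$-fold cyclic cover. It has genus $N+1$.

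The operator $-\Delta$ on $\Sigma$ splits into the operators $(\mathrm d+it\alpha)^*(\mathrm d+it\alpha)$ on the base, with $t\in\frac{2\pi}N\mathbb Z\cap(-\pi,\pi]$. These are positive for $0<|t|\le\pi$. Near $t=0$, perturbation theory gives exactly one small eigenvalue. It equals $(c+o(1))t^2$ with $c>0$, and its eigenfunction tends uniformly to $1$.

So for large $N$ the first positive eigenvalue $\lambda<1/3$ of $\Sigma$ is double, and the next exceeds $3\lambda$. Its eigenfunctions give a map $v=(v_1,v_2):\Sigma\to\mathbb R^2\setminus\{0\}$ with nonzero winding number along some loop.

The first positive eigenvalue of the hyperbolic Bolza surface exceeds $3$ (Jenni [11]). Scale its metric $g_B$ to curvature $-\varkappa$, where $\varkappa=\frac12+\frac34\lambda$. Consider
$$g_f=g_B+e^{2f}g_\Sigma,\qquad f\in C^\infty(\Sigma).$$
The second factor has curvature $K_f=e^{-2f}(-1-\Delta f)$. The tensor $S$ equals $\frac43K_f+\frac23\varkappa$ on the first factor and $-\frac23K_f-\frac43\varkappa$ on the second. Moreover
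$$Q=-\tfrac16\big(\Delta_{g_f}K_f+K_f^2+4\varkappa K_f+\varkappa^2\big).\tag{24}$$

For $f=0$, the eigenvalues of $P$ are
$$(s+t)^2-(1-\lambda/2)s-\lambda t,$$
where $s$ and $t$ are Laplace eigenvalues of the two factors. If $s\ne0$, then $s>1$ and this is positive. If $s=0$, it equals $t(t-\lambda)$. So on $H^2/\mathbb R$ the Paneitz form has kernel $\mathcal K=\langle v_1,v_2\rangle$, and it is coercive on the $L^2$-complement $\mathcal K^\perp$. Also $Q$ is a constant tending to $1/8$, so $\kappa_0:=\kappa(g_0)\to\infty$ with $N$. Fix $N$ with $(\kappa_0-1)/3>\beta_0$.

For $u\in\mathcal K$ we have $|\nabla u|^2=\frac12(\Delta+2\lambda)u^2$. Hence the derivative of $\langle P_{g_f}u,u\rangle$ at $f=0$ is a positive multiple of
$$\int_\Sigma f\,\mathcal D(u^2),\qquad\mathcal D=\tfrac13(\Delta-2)(\Delta+2\lambda)-2\lambda^2 .$$
The operator $\mathcal D$ is invertible: it is negative on Laplace eigenvalues at most $\lambda$ and positive on those above $3\lambda$. The functions $v_1^2,v_1v_2,v_2^2$ are independent because $v$ winds. So there is a three-dimensional space $\mathcal A$ of functions $f$ that this derivative maps isomorphically onto the quadratic forms on $\mathcal K$.

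*Step 2: redistributing $Q$.* Let $v_0$ be a value of $v$ of least norm. Slide a small bump along a loop on which $v$ winds. This gives a function $\chi$, supported in a small disc, such that the mean of $v$ with weight $\chi^2$ is $-\gamma v_0$ with $\gamma\ge1/2$. Normalize it by
$$\frac1{96\pi^2}\int_M\chi^2=\frac{\kappa_0-1}{1+\gamma}.$$
Choose $\varphi$ with $|\nabla\varphi|=1$ on the disc, and use
$$f=j^{-2}\chi\cos(j\varphi)+\tau,\qquad\tau\in\mathcal A\text{ small}.$$
These metrics are bounded in $C^2$. As $j\to\infty$ they converge in $C^1$ to $g_\tau$, and their tensors $S$ converge weak-$*$. Since $H^2\subset H^1$ is compact, the Paneitz forms converge in norm, uniformly in $\tau$.

Let $\hat v_a\in v_a+\mathcal K^\perp$ be orthogonal to $\mathcal K^\perp$ for the new form, and normalize it to have mean zero. Put
$$\mathbf M_j(\tau)=\big(\langle\mathsf P\hat v_a,\hat v_b\rangle\big)_{a,b=1,2}.$$
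Then $\mathbf M_j\to\mathbf M_\infty$ uniformly. By Step 1, $\mathbf M_\infty(0)=0$ and $D\mathbf M_\infty(0)$ is invertible. By Brouwer degree there are $r_j\to0$ such that $\mathbf M_j(\{|\tau|\le r_j\})$ contains a neighbourhood of $0$.

The following limits, as $j\to\infty$, are uniform in $|\tau|\le r_j$. We have $\hat v\to v$ in $H^2$, and $P\hat v$ is bounded. The equation $\Delta^2\hat v=\operatorname{div}(S\nabla\hat v)+P\hat v$ then bounds $\hat v$ in $W^{3,8}$. So $\hat v\to v$ in $C^2$. Since $K_f\rightharpoonup-1$ and $K_f^2\rightharpoonup1+\chi^2/2$, formula (24) gives
$$\beta\to\beta_\infty=\frac{\gamma(\kappa_0-1)}{1+\gamma}>\beta_0,\qquad\mathbf q:=\int q\,\hat v\to\beta_\infty v_0 .$$

Let $p$ minimize $|(1+\beta)\hat v-\mathbf q|$. Put
$$\mathbf c=\beta\hat v(p)-\mathbf q,\qquad\Psi=\tfrac12|\hat v+\mathbf c|^2 .$$
The choice of $p$ gives $\nabla\Psi(p)=0$. The unique value of $v$ nearest to $\beta_\infty v_0/(1+\beta_\infty)$ is $v_0$. Hence $\hat v(p)\to v_0$ and $\mathbf c\to0$, and every limit point of $p$ minimizes $|v|$.

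Put $\eta=\lambda|v_0|^2/5$. We can now fix $j$ large and $r_1>0$ such that, for all $|\tau|\le r_j$, we have $\beta>\beta_0$ and
$$-(\hat v+\mathbf c)\cdot\Delta\hat v\ge4\eta\ \text{ on }M,\qquad D^2\Psi\ge-\eta\ \text{ on }B_{r_1}(p).\tag{25}$$

*Step 3: crossing the kernel.* For large $T$ choose $\tau$ with $\mathbf M_j(\tau)=-I/T$. Then $\ker P=\mathbb R$, and
$$G(x,y)=-T\,\hat v(x)\cdot\hat v(y)+G'(x,y),$$
where $G'$ inverts the form on $\mathcal K^\perp$. Since $j$ is fixed and $\tau$ lies in a compact set, (S) bounds the regular part of $G'$ in $C^2$, independently of $T$.

Write $r=d(p,\cdot)$. On $B_{r_1}(p)$,
$$\nabla\mathcal F=-T\nabla\Psi-8\beta\nabla\log r+O(1),\qquad L_1=-T(\hat v+\mathbf c)\cdot\Delta\hat v-16\beta r^{-2}+O(1).$$
Outside this ball, $L_1\ge4\eta T-C>0$.

At a critical point inside the ball, the radial equation and (25) give $8\beta/r\le\eta Tr+C$. Thus $16\beta r^{-2}\le2\eta T+2C/r$. For large $T$ this implies $16\beta r^{-2}\le3\eta T$. Hence $L_1\ge\eta T-C>0$ there as well, and $(M,g_f,p)$ is good. ∎
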